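\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\title{The least retrocausality in delayed-choice experiments, and its classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Heaney's time-symmetric formulation of quantum mechanics gives a neutron a definite route through an open interferometer, and lets a delayed choice change the neutron's past. I determine how much of this retrocausality is unavoidable. For fringe visibility $V$, I find the exact trade-off, over all formulations, between the reliability $D$ with which the beables show the route, their dependence on the future setting, and their dependence on the past setting. A time-symmetric formulation can avoid retrocausality exactly when $D^2+V^2\le1$. With definite routes, the least retrocausal influence in total variation is $\max\{V^2/(4+4V),(\sqrt{1+V^2}-1)/3\}$. For $N$ independently prepared and measured neutrons, the least influence tends to $0$ if and only if $NV^3\to0$, and to $1/2$ if and only if $NV^3\to\infty$.
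\end{abstract}

\section{Introduction}\label{sec1}

A long-standing question in the foundations of quantum mechanics is whether a choice made now can affect what has already happened. In Wheeler's delayed-choice experiment, we decide whether to close an interferometer after a particle has entered it~\cite{Wheeler,Ma}. Heaney analyzed this experiment in the Conventional Formulation (CF), a Time-Reversed Formulation (TRF), and a Time-Symmetric Formulation (TSF)~\cite{Heaney}. His TSF takes the beable, meaning the physically real quantity, to be the product $\phi^\ast\psi$ of the final and initial wavefunctions. This product follows one route when the interferometer is open and both routes when it is closed, so the choice changes the past. He suggested that large particle numbers and decoherence might restore ordinary causation. That analysis concerns one beable, and it does not say how large the effect must be or when it can disappear.

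Several more general results are known. Wheeler's original experiment has classical models without retrocausality~\cite{Chaves,Catani}. Price argued that time symmetry nevertheless requires retrocausality if the wavefunction is real~\cite{Price}. Leifer and Pusey replaced this premise by $\lambda$-mediation, the assumption that the beables carry all the correlation between preparation and detection~\cite{LP}. They also obtained a weaker conclusion without mediation, using the Colbeck--Renner theorem~\cite{CR}. These theorems are qualitative. Chaves, Lemos, and Pienaar gave a quantitative bound, assuming that the mediating variable has only two values~\cite{Chaves}. Hall, and Hall and Branciard, optimized the dependence on settings in local models of the CHSH experiment~\cite{HallA,HB}, and Hall related indeterminism to hidden signaling in that experiment~\cite{HallB}.

In this paper I assume neither mediation nor any limit on the size of the beable. I require only that the beable show the route, with some stated reliability, when a beam-splitter is removed. Theorem~\ref{thm1} gives a necessary and sufficient condition for such a formulation to exist, for all beam-splitter settings and any degree of decoherence. Theorem~\ref{thm2} locates the classical limit for $N$ neutrons. The lower bounds adapt the chained Bell argument~\cite{BC,BKP,CR} and the triangle inequality of Wigner and of Leggett and Garg~\cite{Wigner,LG}. To my knowledge, the exact trade-off and the $NV^3$ law are new.

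The paper is arranged as follows. Section~\ref{sec2} defines a general formulation and derives the trade-off. Section~\ref{sec3} applies it to formulations of the conventional and time-reversed types, and Section~\ref{sec4} to time-symmetric ones. Section~\ref{sec5} treats many neutrons. Section~\ref{sec6} discusses the results and their limits.

\section{A General Formulation of the Delayed-Choice Experiment}\label{sec2}

Let us consider a neutron Mach--Zehnder interferometer (MZI) with two sources, two detectors, and beam-splitters $B1$ and $B2$ of adjustable reflectivity and phase. We describe the route by a unit Bloch vector, with $z=(0,0,1)$ for the upper route and $-z$ for the lower one. The setting of $B1$ selects an axis $\pm x$, and the source selects the sign. The setting of $B2$ selects an axis $\pm y$, and the detector that fires gives the sign. We fix one apparatus setting for each axis. A removed beam-splitter has the axis $\pm z$, and a balanced one has an equatorial axis.

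Decoherence multiplies the coherence between the routes by $V$, where $0<V\le1$. The probability of the transition from $x$ to $y$ is then
\begin{equation}
p(x,y)=\tfrac12[1+C(x,y)],\qquad C(x,y)=x_3y_3+V(x_1y_1+x_2y_2).
\end{equation}

Let $\lambda$ denote the beables at a time after $B1$ and before the delayed choice of $B2$. They may take values in any measurable space, and may include the environment. A \emph{formulation} assigns a probability law $\mu_{x,y}$ for $\lambda$ to every transition. Define
\begin{align}
P_{x,y}&=p(x,y)\mu_{x,y}+p(x,-y)\mu_{x,-y},\\
Q_{x,y}&=p(x,y)\mu_{x,y}+p(-x,y)\mu_{-x,y}.
\end{align}
The first is the law of $\lambda$ given the initial state, when we ignore the detector. The second is its law given the final state, when a fair coin picks the source and we ignore the coin. The \emph{retrocausal influence} $R$ and the \emph{forward influence} $F$ are
\begin{equation}
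R=\sup_{x,y,y'}\|P_{x,y}-P_{x,y'}\|,\qquad F=\sup_{x,x',y}\|Q_{x,y}-Q_{x',y}\|.
\end{equation}
Here $\|\cdot\|$ is the total variation distance, the largest difference in the probability of any event. Thus $R$ is the most that an intervention on $B2$ can change the probability of a statement about the past.

Following Leifer and Pusey~\cite{LP}, I call a formulation \emph{time-symmetric} if a measurable involution $\Theta$ of the beables carries $\mu_{x,y}$ to $\mu_{y,x}$. Then $\Theta$ carries $P_{x,y}$ to $Q_{y,x}$, so $R=F$. Including complex conjugation of the states in the reversal changes nothing below.

We also need to say when the beables show the route. Let a fair coin $a=\pm1$ select the initial state $ax$, and let $by$ be the final state, with $b=\pm1$. For a function $g(\lambda)=\pm1$, put
\begin{equation}
\alpha(x,y)=\langle ag\rangle,\qquad \beta(x,y)=\langle bg\rangle .
\end{equation}
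When $B2$ is removed ($y=z$), $b$ is the route. When $B1$ is removed ($x=z$), $a$ is the route. A formulation has \emph{route reliability} at least $D$ if some $g$ satisfies
\begin{equation}
\beta(x,z)\ge D,\qquad \alpha(z,y)\ge D\qquad\text{for all }x,y.
\end{equation}
It has \emph{definite routes} if this holds with $D=1$. Nothing is required of $g$ when both beam-splitters are present. If the formulation is time-symmetric and $\Theta$ preserves $g$, each of the two conditions implies the other.

Finally, define the cost of a chain of $n$ links from pole to pole:
\begin{equation}
\varepsilon_n=\min\ \frac12\sum_{j=1}^n\bigl[1-C(v_{j-1},v_j)\bigr],
\end{equation}
where the minimum is over unit vectors with $v_0=-z$ and $v_n=z$. Note that $\varepsilon_1=\varepsilon_2=1$.

\begin{theorem}\label{thm1}
Let $0\le D\le1$ and $R,F\ge0$. There is a formulation with route reliability at least $D$, retrocausal influence at most $R$, and forward influence at most $F$ if and only if
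\begin{equation}\label{main}
D\le\varepsilon_n+\Bigl\lfloor\frac{n-1}2\Bigr\rfloor\max(R,F)+\Bigl\lceil\frac{n-1}2\Bigr\rceil\min(R,F)\qquad\text{for all }n\ge3.
\end{equation}
If $R=F$, the formulation can be chosen to be time-symmetric.
\end{theorem}

\begin{proof}
First we show necessity. In any experiment,
\[
|\alpha-\beta|\le\langle|a-b|\rangle=1-C .
\]
Also, $2\alpha(x,y)$ is the mean of $g$ under $P_{x,y}$ minus its mean under $P_{-x,y}$. So $\alpha$ is odd in $x$, and changing $y$ changes it by at most $2R$. Likewise $\beta$ is odd in $y$, and changing $x$ changes it by at most $2F$.

Take an optimal chain and label its vertices alternately as initial and final states. Each link is then an experiment. Write its $\alpha$ at its initial end and its $\beta$ at its final end. The number at $-z$ is at most $-D$, and the number at $z$ is at least $D$. Along a link the number changes by at most $1-C$. Across an interior vertex it changes by at most $2R$ or $2F$, according to the label. Adding these changes, with the better of the two labelings, gives~\eqref{main}.

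Now assume~\eqref{main}. Take two copies of the sphere, one of initial states and one of final states. Put $r=R$ on the first and $r=F$ on the second, except that $r=0$ at the four poles. Join each initial $x$ to each final $y$ by an edge of length
\[
1-C(x,y)+r(x)+r(y),
\]
and let $d$ be the infimum of path lengths. A path from a south pole to a north pole contains such a path with no poles in its interior. If the latter has $n$ links, its length is at least twice the right side of~\eqref{main}. This is at least $2D$, also for $n\le2$.

We extend the values $\pm D$ from the poles by McShane's method~\cite{McShane}. Let $d(v)$ be the distance from $v$ to the nearer north pole, and put
\[
H_0(v)=\max\{-D,\,D-d(v)\},\qquad H(v)=\tfrac12[H_0(v)-H_0(-v)].
\]
The map $v\mapsto-v$ preserves edge lengths. Hence $H$ is odd, $|H|\le D$, $H(\pm z)=\pm D$, and
\begin{equation}\label{lip}
|H(x)\mp H(y)|\le1\mp C(x,y)+r(x)+r(y).
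\end{equation}

For each $x,y$, consider two rectangles in the $(\alpha,\beta)$ plane:
\begin{align*}
\mathcal B&=\{|\alpha-H(x)|\le r(x),\ |\beta-H(y)|\le r(y)\},\\
\mathcal K&=\{|\alpha-\beta|\le1-C,\ |\alpha+\beta|\le1+C\}.
\end{align*}
If they were disjoint, their projections on one of the directions $(1,0)$, $(0,1)$, $(1,\pm1)$ would be disjoint. The first two directions fail because $\mathcal K$ projects onto $[-1,1]$. The last two fail by~\eqref{lip}. Let $(\alpha,\beta)$ be the point of $\mathcal B\cap\mathcal K$ nearest the origin. Take $\lambda=g$, with
\begin{equation}\label{model}
\Pr(a,b,g)=\tfrac18\,(1+ab\,C+ag\,\alpha+bg\,\beta).
\end{equation}

Membership in $\mathcal K$ is exactly the condition that~\eqref{model} be nonnegative. Summing over $g$ gives the quantum probabilities. Reversing $x$ reverses only $\alpha$ and $C$, and reversing $y$ reverses only $\beta$ and $C$. So~\eqref{model} defines the laws $\mu_{x,y}$ consistently.

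The mean of $g$ under $P_{x,y}$ is $\alpha$, which lies within $R$ of $H(x)$ for every $y$. The retrocausal influence is therefore at most $R$, and similarly the forward influence is at most $F$. Since $r=0$ at the poles, $\alpha(z,y)=\beta(x,z)=D$. If $R=F$, exchanging the two spheres is a symmetry of the construction, so $\mu_{x,y}=\mu_{y,x}$.
\end{proof}

To use Theorem~\ref{thm1} we need the numbers $\varepsilon_n$. They are domain-wall energies of a classical anisotropic spin chain, whose stationary configurations are known to be elliptic functions~\cite{GZ,Veselov}. The limit in part (c) below was attained with the same hyperbolic chain by Portmann, Branciard, and Gisin~\cite{PBG}. I use the standard Jacobi functions $\sn,\cn,\dn,Z$, with modulus $k$ and quarter period $K$~\cite{WW}.

\begin{lemma}\label{lem}
\begin{enumerate}
\item[(a)] For $n\ge3$ there is a unique $k\in[0,1)$ with $\dn(2K/n)=V$. With $h=2K/n$,
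\[
\varepsilon_n=\frac n2\bigl[1-\cn h\,\dn h-\sn h\,Z(h)\bigr].
\]
For $V=1$ this is $n\sin^2(\pi/2n)$.
\item[(b)] $1-\varepsilon_3=V^2/(2+2V)$ and $1-\varepsilon_4=\sqrt{1+V^2}-1$.
\item[(c)] $\inf_n\varepsilon_n=\sqrt{1-V^2}$.
\item[(d)] $1-\varepsilon_n\le\frac{n-1}3(1-\varepsilon_4)$ for all $n\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An optimal chain exists by compactness. Rotating each vector about $z$ into the half-plane with zero second component and nonnegative first component does not lower any $C$. So we take the chain in this half-plane. The three-link chain with third components $-1,-c,c,1$ has
\begin{equation}\label{three}
\textstyle\sum C=2c-c^2+V(1-c^2).
\end{equation}
At $c=1/(1+V)$ its cost is $1-V^2/(2+2V)$. Repeating a pole costs nothing, so $\varepsilon_n<1$ for $n\ge3$. In particular $v_{j+1}\ne-v_{j-1}$, since otherwise two links alone would cost $1$.

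Let $T=\operatorname{diag}(V,V,1)$. Stationarity at $v_j$ says that $T(v_{j-1}+v_{j+1})$ is a multiple of $v_j$. This puts $v_{j+1}$ on a line through $-v_{j-1}$, which meets the sphere in at most one other point. The chain is therefore determined by $v_1$.

Write the third component of $v_1$ as $-c$. The value $c=1$ would keep the chain at $-z$ forever. The value $c=-1$ would cost $1$, and $c=0$ would force $v_2=-v_0$. So $0<|c|<1$. Put
\[
k^2=\frac{1-V^2}{1-V^2c^2},
\]
and choose $h\in(0,2K)$ with $\cn h=Vc$. Then $\dn h=V$. The curve $w(u)=(\cn u,0,\sn u)$ satisfies $w(-K)=v_0$ and $w(-K+h)=v_1$. The addition formulas give
\[
T\bigl[w(u-h)+w(u+h)\bigr]=\frac{2\cn h\,\dn h}{1-k^2\sn^2u\,\sn^2h}\,w(u)\ne0 .
\]
Hence $v_j=w(-K+jh)$ for all $j$. A step $h<2K$ cannot jump over the excluded arc $K<u<3K$, so $nh=2K$.

To see that $k$ is unique, let $q$ be the nome, which increases with $k$. The theta-function products give
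\[
\dn\frac{2K}n=\prod_{m\ \mathrm{odd}}\frac{1-4q^m(1+q^m)^{-2}\sin^2(\pi/n)}{1+4q^m(1-q^m)^{-2}\sin^2(\pi/n)},
\]
where $m$ runs over the positive odd integers. Every factor decreases strictly with $q$.

Finally, we use the identities
\begin{align*}
\cn h&=\cn u\,\cn(u+h)+\dn h\,\sn u\,\sn(u+h),\\
Z(u)+Z(h)-Z(u+h)&=k^2\sn h\,\sn u\,\sn(u+h).
\end{align*}
They give
\[
C\bigl(w(u),w(u+h)\bigr)=\cn h\,\dn h+\sn h\,\bigl[Z(u)+Z(h)-Z(u+h)\bigr].
\]
The sum over links telescopes, and $Z(\pm K)=0$.

(b) The chain in (a) is symmetric about the equator. For $n=3$ we therefore maximize~\eqref{three}, and the maximum is at $c=1/(1+V)$. For $n=4$ we maximize $2c+2V\sqrt{1-c^2}$, obtaining $2\sqrt{1+V^2}$.

(c) Let two unit vectors have third components $c,c'$ and transverse lengths $s,s'$. Since $(1-cc')^2=(c-c')^2+(ss')^2$, the Cauchy--Schwarz inequality gives
\[
1-C\ge1-cc'-Vss'\ge\sqrt{1-V^2}\,|c-c'| .
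\]
Summing over links gives $\varepsilon_n\ge\sqrt{1-V^2}$. For $V<1$, equality holds between consecutive vectors in the half-plane with $c_j=\tanh j\eta$, where $\cosh\eta=1/V$. Keep those with $|j|\le J$ and join the ends to the poles. The two extra links have vanishing cost as $J\to\infty$. For $V=1$, use (a).

(d) By (b) and (c),
\[
\frac{1-\varepsilon_n}{1-\varepsilon_4}\le\frac{1+\sqrt{1+V^2}}{1+\sqrt{1-V^2}},
\]
which is less than $4/3$ for $V\le0.7$. For larger $V$, use $1-\varepsilon_4\ge(3V-1)/5$. The function $1-\varepsilon_n$ is a maximum of affine functions of $V$, so it is convex. It thus suffices to check
\[
1-\varepsilon_n\le(n-1)(3V-1)/15
\]
at $V=0.7$ and at $V=1$. At $V=0.7$ the left side is below $0.286$ by (c), and the right side exceeds $0.293$. At $V=1$ and $n=5$, the left side is below $0.523$ and the right side is $8/15$. At $V=1$ and $n\ge6$, the bound $\sin(\pi/2n)\ge3/(2n)$ gives $1-\varepsilon_n\le1-9/(4n)\le2(n-1)/15$.
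\end{proof}

\section{The Conventional and Time-Reversed Formulations of the Delayed-Choice Experiment}\label{sec3}

Consider first an MZI without decoherence. In the CF the beable is the initial wavefunction, $\lambda=x$. It has $R=0$ and $F=1$. With $B1$ balanced and $B2$ removed, it says nothing about which detector will fire, so its route reliability is zero. The TRF is the mirror image, with $\lambda=y$, $R=1$, and $F=0$.

Now let us allow any beables and any $V$. Call a formulation \emph{conventional} if $R=0$, and \emph{time-reversed} if $F=0$. Write $t_+=\max(t,0)$.

\begin{corollary}\label{cor1}
Among conventional formulations with route reliability at least $D$, the least forward influence is
\[
\sup_{n\ge3}\frac{(D-\varepsilon_n)_+}{\lfloor(n-1)/2\rfloor}.
\]
For definite routes it equals $\sqrt{1+V^2}-1$. The same values are the least retrocausal influence among time-reversed formulations.
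\end{corollary}

\begin{proof}
Set $\min(R,F)=0$ in Theorem~\ref{thm1}. For $D=1$, the term $n=4$ dominates $n=3$ by Lemma~\ref{lem}(b). It dominates every $n\ge5$ by Lemma~\ref{lem}(d), since $(n-1)/3\le\lfloor(n-1)/2\rfloor$.
\end{proof}

Definite routes are thus compatible with our causal intuition. The price is an arrow of time in the beables, measured by $F-R$, which is at least $\sqrt2-1$ in an ideal MZI.

\section{The Time-Symmetric Formulation of the Delayed-Choice Experiment}\label{sec4}

Consider Heaney's TSF with $V=1$. The beable is $\phi^\ast\psi$ in the two arms. Let $g$ be the arm in which its modulus is larger, with ties broken arbitrarily. If either beam-splitter is removed, $\phi^\ast\psi$ vanishes in one arm, so this formulation has definite routes. With $B1$ balanced, the statement ``$\phi^\ast\psi$ vanishes in one arm'' has probability $1$ when $B2$ is removed, and probability $0$ when a balanced $B2$ is inserted. Heaney's result is therefore $R=1$, the largest possible value. The best possible value is much smaller.

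\begin{corollary}\label{cor2}
Among time-symmetric formulations with route reliability at least $D$, the least retrocausal influence is
\begin{equation}
R_{\min}(D,V)=\sup_{n\ge3}\frac{(D-\varepsilon_n)_+}{n-1}.
\end{equation}
It vanishes if and only if $D^2+V^2\le1$. For definite routes,
\begin{equation}\label{definite}
R_{\min}(1,V)=\max\left\{\frac{V^2}{4(1+V)},\ \frac{\sqrt{1+V^2}-1}3\right\}.
\end{equation}
\end{corollary}

\begin{proof}
Set $R=F$ in Theorem~\ref{thm1}. The second statement follows from Lemma~\ref{lem}(c), and the third from Lemma~\ref{lem}(b) and (d).
\end{proof}

The condition $D^2+V^2\le1$ has the form of Englert's duality relation~\cite{Englert}. There, $D$ describes what a quantum detector can learn about the route. Here it describes what the beables contain, whether or not anyone can read them. Under time symmetry, beables that exceed the duality bound must be retrocausal.

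For an ideal MZI, Equation~\eqref{definite} gives $(\sqrt2-1)/3\approx0.138$. This constant also appears, with a different normalization, in Hall's bound for models that determine all the CHSH outcomes~\cite{HallA}. Here only the route is determined, and the bound is attained for all settings at once. The first term in~\eqref{definite} takes over for $V<(6\sqrt2-4)/7\approx0.64$. Both terms are positive for every $V>0$, so partial decoherence never removes the effect completely.

The optimal formulation shows no retrocausality in Wheeler's original experiment. By rotational symmetry about $z$, the function $H$ vanishes on the equator. So if $B1$ is balanced, the construction gives $\alpha=0$ whether $B2$ is balanced or removed. In both cases the route is a fair coin.

Corollary~\ref{cor2} also contains the Leifer--Pusey theorem for this experiment. Suppose that $R=F=0$, and that the outcome depends only on $\lambda$ and the setting of $B2$. Enlarge $\lambda$ by a variable $g$, equal to $b$ when $B2$ is removed, and otherwise sampled from the response that $\lambda$ would give with $B2$ removed. This keeps $R=F=0$. It gives $\beta(x,z)=1$, and $R=0$ gives $\alpha(z,y)=\alpha(z,z)=1$. Then $D=1$, which is impossible for $V>0$.

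\section{The Classical Limit of the Delayed-Choice Experiment}\label{sec5}

Now consider $N$ neutrons, each in its own MZI with its own settings and with independent decoherence of visibility $V$. The states $x,y$ become lists of Bloch vectors, and the transition probability is a product. The signs $a,b$ and the route $g(\lambda)$ become strings of length $N$. The laws $P$ and $Q$ are averages over all strings $b$ and $a$, respectively, and $R$ and $F$ are defined as before. The beables of different neutrons may be correlated in any way. Definite routes now means that $g=b$ when every $B2$ is removed, and $g=a$ when every $B1$ is removed.

Let $S_N(V)$ be the infimum of $R+F$ over formulations with definite routes. An equal mixture of a formulation and its time reverse is time-symmetric, and both of its influences are at most $(R+F)/2$. So $S_N/2$ is the infimum of the retrocausal influence over time-symmetric formulations with definite routes.

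\begin{theorem}\label{thm2}
Let $\tau=NV^3$. For all $N\ge1$ and $0<V\le1$,
\begin{equation}
\max\left\{1-3e^{-\tau/216},\ \frac1{2\lceil400/\tau\rceil}\right\}\le S_N(V)\le\min\left\{2\sqrt\tau,\ 1-2^{-\lceil32\tau\rceil}\right\}.
\end{equation}
The upper bound can be met by a conventional, a time-reversed, or a time-symmetric formulation. In particular, $S_N\to0$ if and only if $NV^3\to0$, and $S_N\to1$ if and only if $NV^3\to\infty$.
\end{theorem}

\begin{proof}
\emph{Lower bounds.} Give every neutron the settings $x=(s,0,c)$ and $y=(-s,0,c)$, where $c=1/(1+V)$ and $s=\sqrt{1-c^2}$. Put
\[
\kappa=\frac{1-c}2=\frac V{2(1+V)}\ge\frac V4 .
\]
Then $(1-C)/2=(2+V)\kappa$. Let $U$, $U'$, and $W$ count the neutrons with $g\ne a$, $g\ne b$, and $a\ne b$, respectively. In every run,
\begin{equation}\label{triangle}
W\le U+U' .
\end{equation}

The count $W$ is binomial with mean $2N\kappa+3t$, where $t=N\kappa V/3$. If every $B2$ were removed, $U$ would be binomial with mean $N\kappa$. Inserting them changes the law of $(a,\lambda)$, and hence that of $U$, by at most $R$. In the same way, the law of $U'$ is within $F$ of that binomial law.

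By~\eqref{triangle}, every run satisfies at least one of
\[
U\ge N\kappa+t,\qquad U'\ge N\kappa+t,\qquad W\le2N\kappa+2t .
\]
The Chernoff bounds for a binomial variable of mean $\nu\ge t$ are $e^{-t^2/3\nu}$ for an excess of $t$ and $e^{-t^2/2\nu}$ for a deficit of $t$. Therefore
\[
1\le R+F+2e^{-N\kappa V^2/27}+e^{-N\kappa V^2/(36+18V)}\le R+F+3e^{-\tau/216}.
\]

For the second lower bound, take $m$ independent copies of a formulation. Total variation is subadditive over products, so $S_{mN}\le mS_N$. With $m=\lceil400/\tau\rceil$, the first bound gives $S_{mN}\ge1-3e^{-400/216}>1/2$.

\emph{Upper bounds.} Choose one representative vector for each axis, with $z$ for the polar axis. We start with a single neutron, and use~\eqref{model} with $(\alpha,\beta)$ close to the Born values $(x_3,y_3)$.

Let $s=\sqrt{1-x_3^2}$ and $s'=\sqrt{1-y_3^2}$. Suppose that $s\ge s'$; otherwise exchange the roles of the two ends. Put $\beta=y_3$, and let $\alpha$ be the number nearest to $x_3$ with $(\alpha,\beta)\in\mathcal K$. Such a number exists because $\mathcal K$ projects onto $[-1,1]$. The set $\mathcal K$ is defined by
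\[
1+\sigma\alpha+\sigma'\beta+\sigma\sigma'C\ge0\qquad(\sigma,\sigma'=\pm1).
\]
At the Born values, the left side is at least
\[
(1+\sigma x_3)(1+\sigma'y_3)-Vss'\ge\tfrac14s^2s'^2-Vss' .
\]
Hence $|\alpha-x_3|\le ss'(V-ss'/4)_+$. If $s'=0$, the Born values are kept. Otherwise,
\begin{equation}\label{chi}
\frac{(\alpha-x_3)^2}{1-x_3^2}\le s'^2\Bigl(V-\frac{s'^2}4\Bigr)_+^2\le\frac{16}{27}V^3 .
\end{equation}
The left side is the $\chi^2$ divergence between the law of $ag$ and its Born law, which has mean $x_3$. It is an upper bound on their relative entropy, measured in nats.

Apply this rule independently to the $N$ neutrons. Products of strings will be taken entry by entry. The pair $(ag,ab)$ is independent of the uniformly distributed string $a$. Let $\delta$ and $\delta'$ be the total variation distances of the laws of $ag$ and $bg$ from their product Born laws. Each neutron contributes to only one of the two relative entropies, so by~\eqref{chi} their sum is at most $16\tau/27$. Pinsker's inequality bounds each distance by the square root of half the relative entropy. It follows that
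\[
\delta+\delta'\le\sqrt{16\tau/27}.
\]

Next we remove the retrocausality. By a maximal coupling, we can resample the string $ag$ so that it has exactly its Born law and changes with probability $\delta$. We do this using only the old value of $ag$ and fresh randomness, and we leave $a$ and $b$ unchanged. Take the new $g$ as the beable, and let $\mu$ be its conditional law given $a$ and $b$.

The law of $g$ given $a$ no longer depends on $y$, so $R=0$. The string $bg$ is still independent of $b$. Its law is within $\delta+\delta'$ of a Born law that does not depend on $x$. Therefore
\[
F\le2(\delta+\delta')\le2\sqrt\tau .
\]
If every $B1$ or every $B2$ is removed, the Born values were kept and nothing is resampled. So the routes are definite.

For the second upper bound, let $M=\max\{1,\lfloor1/(16V^3)\rfloor\}$, so that $M\ge1/(32V^3)$. Any group of at most $M$ neutrons has a formulation with definite routes, $R=0$, and $F\le1/2$. This follows from the bound just proved when $16V^3\le1$, and from Corollary~\ref{cor1} otherwise. Divide the neutrons into $m\le\lceil32\tau\rceil$ such groups, and take the product formulation. It has $R=0$. Independent maximal couplings agree in all the groups with probability at least $2^{-m}$, so $F\le1-2^{-m}$.

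Reversing either construction in time gives a time-reversed formulation. Mixing it equally with its reverse gives a time-symmetric one.
\end{proof}

The unavoidable effect can be macroscopic. Consider a time-symmetric formulation with definite routes, in which $\Theta$ preserves $g$, and use the settings from the lower bound. The mean of $U'$ equals the mean of $U$ in the reversed arrangement. Averaging~\eqref{triangle} shows that in at least one of the two arrangements,
\[
\frac{\langle U\rangle}N\ge\kappa+\frac{V^2}{4(1+V)} .
\]
With every $B2$ removed, this fraction is $\kappa$. For $V=1$, the beam-splitters divide the beam in the ratio $3:1$. The delayed choice then raises the mean fraction of neutrons on their less likely route from $1/4$ to at least $3/8$, however large $N$ is. The detector statistics remain those of quantum mechanics, so this does not allow signaling to the past.

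\section{Discussion}\label{sec6}

Heaney found that one time-symmetric formulation violates our causal intuition. Corollary~\ref{cor2} shows that every time-symmetric formulation does so once its beables show the route more reliably than $\sqrt{1-V^2}$, and it gives the exact minimum. For an ideal MZI with definite routes, that minimum is about one seventh of the influence in his formulation.

When can ordinary causation be recovered? Theorem~\ref{thm2} shows that particle number and decoherence act in opposite directions. At any fixed $V>0$, adding neutrons drives the least retrocausal influence up to $1/2$. It can be made to vanish only if $V$ falls faster than $N^{-1/3}$. The single-neutron value, which is of order $V^2$, might suggest the condition $NV^2\to0$. That condition is unnecessarily strong, because small changes in the route probabilities are hidden by their ordinary fluctuations. If $V=e^{-\Gamma t}$, the crossover occurs at
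\[
t=\frac{\ln N}{3\Gamma}+O(1/\Gamma).
\]
For $10^{23}$ neutrons, the leading term is about eighteen decoherence times.

These results have three limits. First, time symmetry is meant in the sense of Leifer and Pusey. This is stronger than reversibility of the equations of motion, and its status has been disputed~\cite{Maudlin}. Theorems~\ref{thm1} and~\ref{thm2} do not assume it, since they constrain $R$ and $F$ together. Second, the formulations that meet the bounds are probability laws for a route variable. I have not derived them from a local dynamics, and further physical requirements could raise the minimum. Third, the upper bounds in Theorem~\ref{thm2} concern independent preparations and measurements. The lower bounds remain valid when entangled ones are also allowed, but I have not determined whether the exponent $3$ survives.

\end{document}
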